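\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ab}{\mathrm{ab}}
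\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CaDiv}{CaDiv}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Existence of Cox rings over nonclosed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
  We extend Derenthal and Pieropan's classification of Cox rings to all
  varieties and all grading modules. We combine their three sufficient
  conditions for existence into one, and we prove that it is necessary for
  every injective type on a normal or quasi-projective variety of dimension at
  least two. We construct curves with Cox rings of all finitely generated types
  but none of identity type. This answers a question of Wittenberg on the
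  elementary obstruction. We also answer a related question of Esnault and
  Wittenberg.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Universal torsors and the elementary obstruction to their existence go back to
the descent theory of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Derenthal and
Pieropan \cite{DP} described torsors under quasitori by Cox rings and Cox
sheaves over the ground field. Their two main theorems classify these objects
and give criteria for their existence.

In this article, we remove the hypotheses from the first theorem and prove
converses to the criteria of the second. Section~\ref{sec:closed} shows that a
Cox ring is equivalent to its group of homogeneous fractions.
Section~\ref{sec:nonclosed} deduces the classification and the existence
criteria. Sections~\ref{sec:fg} and \ref{sec:sections} treat two questions on the
elementary obstruction.

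Throughout, $k$ is a field with separable closure $\kb$ and Galois group $\g$,
and all $\g$-modules are discrete. A \emph{variety} is a separated,
geometrically integral scheme of finite type. For a $k$-variety $X$, we write
\[
  \Xb=X_{\kb},\qquad K=\kb(X),\qquad A=\kb[X]^\times.
\]
A \emph{type} is a homomorphism of $\g$-modules $\lambda\colon M\to\Pic(\Xb)$.
We call it \emph{finitely generated} if $M$ is. A \emph{universal torsor} is a
torsor of identity type, whether or not $\Pic(\Xb)$ is finitely generated.

\subsection{Motivation}

The theorems of \cite{DP} assume that $A=\kb^\times$, that $M$ is finitely
generated, and that its torsion is prime to the characteristic. This excludes
many open varieties, torsors under $\mu_p$ in characteristic $p$, and the
identity type on projective curves of positive genus. Under these assumptions,
\cite[Theorem~1.2(B)]{DP} produces a Cox sheaf of type $\lambda$ from each of the
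following:
\begin{enumerate}[label=(\arabic*)]
\item an equivariant retraction of $\kb^\times\subseteq K^\times$, that is, the
  vanishing of the \emph{elementary obstruction};
\item an equivariant retraction of $\kb^\times\subseteq\kb[U]^\times$ for an open
  subset $U\neq\emptyset$ on which the classes in $\lambda(M)$ are trivial;
\item a rational point.
\end{enumerate}
Converses are given there only for locally factorial $\Xb$: for (1) when $k$ is
perfect and $\lambda$ is the identity, and for (2) when $\lambda$ is the inclusion
of the whole kernel of $\Pic(\Xb)\to\Pic(\overline U)$. Condition (1) is not
necessary for the cone over a conic (Example~\ref{ex:conic}). So one would like a
criterion that is necessary and sufficient for singular varieties, and one would
like to know whether (2) for all $U$ implies (1).

\subsection{Splitting sets}

Let $S$ be any set of points of the scheme $X$, with preimage $\Sbar$ in $\Xb$.
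Let $\CaDiv_S$ be the group of Cartier divisors on $\Xb$ whose support is
disjoint from $\Sbar$, let $\Pic_S$ be its image in $\Pic(\Xb)$, and let
$K_S^\times$ be the group of rational functions that are units at every point of
$\Sbar$. We call $S$ a \emph{splitting set} if the inclusion
$A\subseteq K_S^\times$ has a $\g$-equivariant retraction.

If $S$ is finite and lies in an affine open subset, then $\Pic_S=\Pic(\Xb)$,
because semilocal rings have trivial Picard group. Thus, for $A=\kb^\times$, each
of the conditions (1)--(3) provides a splitting set with
$\lambda(M)\subseteq\Pic_S$: the generic point, the set $U$, or the rational
point.

\subsection{Classification and existence}

Let $\widehat M=\Spec\kb[M]^\g$ be the group of multiplicative type dual to $M$.
It need not be smooth or of finite type, and torsors under it are taken in the
fpqc topology. Let $M_\eff\subseteq M$ be the subgroup generated by the elements
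whose image is an effective class, and put $\lambda_\eff=\lambda|_{M_\eff}$. Let
$e(X)\in\Ext^2_\g(\Pic(\Xb),A)$ be the class of
\[
  1\to A\to K^\times\to\CaDiv(\Xb)\to\Pic(\Xb)\to0.
\]

\begin{theorem}\label{thm:classification}
  Let $X$ be a variety over a field $k$, and let $\lambda\colon M\to\Pic(\Xb)$ be
  any type.
  \begin{enumerate}[label=(\Alph*)]
  \item The functor $\cR\mapsto\Spec_X\cR$ is an anti-equivalence from Cox sheaves
    of type $\lambda$ to $X$-torsors under $\widehat M$ of type $\lambda$.
  \item The functor $\cR\mapsto\cR(X)$ is an equivalence from Cox sheaves of type
    $\lambda_\eff$ to Cox rings of type $\lambda$.
  \item Cox sheaves of type $\lambda$ exist if and only if $\lambda^*e(X)=0$. In
    this case, $\Ext^1_\g(M,A)$ acts simply transitively on their isomorphism
    classes, and each has automorphism group $\Hom_\g(M,A)$.
  \end{enumerate}
\end{theorem}

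Parts (A) and (C) are formal extensions of known results; compare
\cite[Exp.~VIII, \S4]{SGA3}, \cite[\S1.5]{CTS}, the gerbes of multiplicative type
in \cite[\S13]{BV}, and the theory without Galois action in \cite{HMT}. Part (B)
rests on a rigidity property (Lemma~\ref{lem:rigid}), which shows that the axioms
of \cite{DP} for Cox rings remain adequate in the presence of nonconstant units.

Our main result on existence is the following.

\begin{theorem}\label{thm:existence}
  Let $X$ be a variety over a field $k$, and let $\lambda\colon M\to\Pic(\Xb)$ be
  any type.
  \begin{enumerate}[label=(\Alph*)]
  \item If there is a splitting set $S$ with $\lambda(M)\subseteq\Pic_S$, then Cox
    sheaves, Cox rings and torsors of type $\lambda$ exist.
  \item Assume that $\lambda$ is injective, that $\dim X\ge2$, and that $X$ is
    normal or quasi-projective. Then a Cox sheaf of type $\lambda$ exists if and
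    only if there is a splitting set $S$ with $\lambda(M)\subseteq\Pic_S$. If $M$
    is finitely generated, $S$ can be chosen open.
  \item Assume that $A=\kb^\times$, and that $X$ is geometrically normal or $\Xb$
    has only finitely many nonfactorial points. Then there is a finite set
    $\Sigma\subseteq X$, empty if $\Xb$ is locally factorial, such that a set
    $S\supseteq\Sigma$ is a splitting set if and only if a Cox sheaf of type
    $\Pic_S\hookrightarrow\Pic(\Xb)$ exists.

    In particular, if moreover $X$ is quasi-projective or $\Xb$ is locally
    factorial, then $X$ has a universal torsor if and only if $\Sigma$ is a
    splitting set.
  \end{enumerate}
\end{theorem}

Part (B) allows arbitrary singularities, arbitrary units and every
$\g$-submodule of $\Pic(\Xb)$. It becomes false if any one of its three
hypotheses is dropped (Examples~\ref{ex:conic} and \ref{ex:hironaka}).

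Part (C) contains both converses from \cite{DP}. For a geometrically normal
projective variety, it says that the elementary obstruction should be formed with
one semilocal ring in place of the function field. For nonnormal projective
surfaces, there may be no such ring (Example~\ref{ex:surface}). We do not decide
whether (C) holds for all normal varieties over imperfect fields.

Both converses apply Hilbert's Theorem~90 to a permutation module of divisors, as
in \cite[\S2.2]{CTS}. The difficulty is that $\CaDiv(\Xb)$ need not be a
permutation module. In (B), we construct a suitable module by Bertini's theorem.
In (C), we use a finiteness theorem of Boissi\`ere, Gabber and Serman \cite{BGS},
in the form given by Koll\'ar \cite{Kol}.

\subsection{Applications}

Wittenberg \cite[Remark~2.6]{Wit} asked whether the elementary obstruction of a
smooth proper variety vanishes as soon as $\kb^\times\subseteq\kb[U]^\times$ has an
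equivariant retraction for every dense open subset $U$. The answer is negative,
in every characteristic.

\begin{theorem}\label{thm:fg}
  Let $X$ be a smooth projective variety over a field $k_0$. Assume that $X$ has a
  morphism to a torsor $P$ under an abelian variety $J$, and that the order of
  $[P]\in H^1(k_0,J)$ is divisible by a prime different from the characteristic.
  Then there is a regular extension $k/k_0$, countable if $k_0$ is, with the
  following properties.
  \begin{enumerate}[label=(\Alph*)]
  \item Every dense open subset of $X_k$ is a splitting set. Hence $X_k$ has Cox
    rings and torsors of every finitely generated type.
  \item The elementary obstruction of $X_k$ does not vanish. Hence $X_k$ has no
    Cox ring of identity type and no universal torsor.
  \end{enumerate}
\end{theorem}

In characteristic zero, this applies to every curve of genus one without rational
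points. The field $k$ that we construct is not finitely generated over $k_0$.

A second weakening of condition (1) was studied by Esnault and Wittenberg
\cite{EW}. Let $K^\ab$ be the maximal abelian extension of $K$. An \emph{abelian
  birational section} is a continuous homomorphic section of
$\Gal(K^\ab/k(X))\to\g$. Over a perfect field, they show that such a section
exists if and only if the elementary obstruction lies in the maximal divisible
subgroup of $\Ext^1_\g(K^\times/\kb^\times,\kb^\times)$. They ask whether this can
happen for a nonzero obstruction \cite[\S3]{EW}. They exclude this in several
cases, among them number fields under a finiteness assumption on a
Tate--Shafarevich group \cite[Theorem~3.9]{EW}. It never happens.

\begin{theorem}\label{thm:sections}
  A variety $X$ over a perfect field has an abelian birational section if and only
  if its elementary obstruction vanishes. If $\Xb$ is locally factorial and
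  $A=\kb^\times$, this is equivalent to the existence of a universal torsor.
\end{theorem}

\section{Over separably closed fields}\label{sec:closed}

In this section, $k=\kb$, and $\lambda\colon M\to\Pic(X)$ is any homomorphism of
abelian groups. All rings are commutative. We regard each $\OO_X(D)$ as a subsheaf
of the constant sheaf $K$.

\begin{defin}\label{def:cox}
  A \emph{Cox ring of type $\lambda$} is an $M$-graded $k$-algebra $R$ with a map
  $\divi$ from its nonzero homogeneous elements to $\CaDiv(X)$, subject to two
  conditions.
  \begin{enumerate}[label=(\roman*)]
  \item If $s,t$ are nonzero and homogeneous, then $st\ne0$ and
    $\divi(st)=\divi s+\divi t$.
  \item Whenever $[D]=\lambda(m)$, there is a $k$-linear isomorphism
    $\phi\colon R_m\to H^0(X,\OO_X(D))$ with $\divi s=D+\divi\phi(s)$ for all
    $s\ne0$. We call such a map $\phi$ \emph{admissible}.
  \end{enumerate}
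  Morphisms are graded $k$-algebra homomorphisms that send each nonzero
  homogeneous element to a nonzero element with the same divisor.

  A \emph{Cox sheaf of type $\lambda$} is an $M$-graded $\OO_X$-algebra $\cR$ with
  $\cR_0=\OO_X$ such that $\cR_m$ is invertible of class $\lambda(m)$ and all
  products $\cR_m\otimes\cR_{m'}\to\cR_{m+m'}$ are isomorphisms. Morphisms are
  graded $\OO_X$-algebra homomorphisms.
\end{defin}

These are \cite[Definitions~2.1 and 2.2]{DP}, without the restrictions on $X$ and
$M$, and with the constants in the second definition allowed to lie in $A$. Cox
sheaves of a given type are no longer unique in this generality. We therefore
compare both notions with a third one by constructions that involve no choices.

\begin{defin}
  A \emph{divisorial extension of type $\lambda$} is an extension of abelian groups
  \[
    1\to K^\times\to E\xrightarrow{\ \deg\ }M\to0
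  \]
  with a homomorphism $\divi\colon E\to\CaDiv(X)$ that extends the usual one on
  $K^\times$ and satisfies $[\divi s]=\lambda(\deg s)$. Morphisms are
  homomorphisms that induce the identity on $K^\times$ and on $M$ and commute with
  $\divi$.
\end{defin}

\begin{prop}\label{prop:sheaves}
  The categories of Cox sheaves and of divisorial extensions of type $\lambda$ are
  equivalent.
\end{prop}

\begin{proof}
  Given $\cR$, let $E$ be the group of nonzero homogeneous elements of its generic
  stalk, and let $\divi s$ be the divisor of the rational section $s$. A local
  section of $\cR_m$ generates $\cR_m$ exactly when it is a unit of $\cR$. Hence
  morphisms of Cox sheaves are isomorphisms, and $E$ is functorial.

  Given $E$, the set $\deg^{-1}(m)\cup\{0\}$ is a one-dimensional $K$-vector space,
  and the direct sum of these spaces is a graded $K$-algebra. For $U\ne\emptyset$
  open, put
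  \[
    \cR_m(U)=\{s\in E:\deg s=m,\ (\divi s)|_U\ge0\}\cup\{0\}.
  \]
  For $s$ of degree $m$, the map $f\mapsto fs$ identifies $\OO_X(\divi s)$ with
  $\cR_m$, compatibly with products. So $\bigoplus_m\cR_m$ is a Cox sheaf. The two
  constructions are quasi-inverse.
\end{proof}

\begin{lemma}\label{lem:rigid}
  Let $V$ be a $k$-vector space, and let $\phi,\psi\colon V\to K$ be injective
  $k$-linear maps with $\divi\phi(v)=\divi\psi(v)$ for all $v\neq0$. Then
  $\psi=a\phi$ for some $a\in A$.
\end{lemma}

\begin{proof}
  For $v\neq0$, put $a_v=\psi(v)/\phi(v)\in A$. We must show that $a_v=a_w$ for
  linearly independent $v,w$. The function $t=\phi(v)/\phi(w)$ is not in $k$. As
  $X$ is geometrically integral, $t$ is transcendental over $k$, so it defines a
  dominant morphism from a dense open subset of $X$ to $\mathbb A^1$. For
  $c\in k^\times$, linearity gives
  \[
    a_vt-ca_w=a_{v-cw}\,(t-c).
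  \]
  Thus $a_v-a_w$ vanishes on the fiber $t=c$. Since $k$ is infinite, the union of
  these fibers is dense, and $a_v=a_w$.
\end{proof}

\begin{prop}\label{prop:rings}
  If $M=M_\eff$, then $\cR\mapsto\cR(X)$ is an equivalence from Cox sheaves to Cox
  rings of type $\lambda$.
\end{prop}

\begin{proof}
  The ring $\cR(X)$, with the divisors of its homogeneous elements, is a Cox ring.
  We construct a quasi-inverse by means of Proposition~\ref{prop:sheaves}.

  Let $R$ be a Cox ring. For $s,t\in R_m$ with $t\neq0$, put
  $[s:t]=\phi(s)/\phi(t)\in K$, where $\phi$ is admissible. Admissible maps for two
  linearly equivalent divisors correspond to each other under multiplication by a
  rational function. So, by Lemma~\ref{lem:rigid}, $[s:t]$ depends neither on
  $\phi$ nor on $D$. For the same reason it is preserved by morphisms of Cox rings.
  If $0\ne w\in R_{m'}$, choose admissible maps $\phi,\phi',\phi''$ for $(m,D)$,
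  $(m',D')$ and $(m+m',D+D')$. The lemma, applied to $s\mapsto\phi(s)\phi'(w)$ and
  $s\mapsto\phi''(sw)$, gives
  \begin{equation}\label{eq:cancel}
    [sw:tw]=[s:t].
  \end{equation}

  The nonzero homogeneous elements of $R$ form a cancellative monoid. Let $G$ be
  its group of fractions. The maps $\deg$ and $\divi$ extend to $G$, and
  $\deg\colon G\to M$ is surjective because $M=M_\eff$. Let $G_0$ be its kernel. By
  \eqref{eq:cancel}, the map $\iota\colon G_0\to K^\times$, $s/t\mapsto[s:t]$, is
  well defined. It preserves divisors, and it is a homomorphism since
  \[
    [ss':tt']=[ss':ts']\,[ts':tt']=[s:t]\,[s':t'].
  \]
  Hence the pushout $E$ of $G$ along $\iota$ is a divisorial extension, functorial
  in $R$.

  The natural map $j\colon G\to E$ satisfies $j(s)=[s:t]\,j(t)$ for nonzero
  $s,t\in R_m$, and $s\mapsto[s:t]$ is a linear isomorphism from $R_m$ to
  $H^0(X,\OO_X(\divi t))$. So $j$ identifies $R$ with the ring of global sections
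  of the Cox sheaf attached to $E$. Conversely, if $R$ arises from a divisorial
  extension $E'$, then $[s:t]=st^{-1}$ in $E'$. The natural map $G\to E'$ then
  induces a morphism of divisorial extensions $E\to E'$, and every such morphism is
  an isomorphism.
\end{proof}

\section{Over nonclosed fields}\label{sec:nonclosed}

Now $k$ is arbitrary. We follow \cite[Definitions~3.1 and 3.3]{DP}.

\begin{defin}
  A \emph{Cox ring of $X$ of type $\lambda$} is a $k$-algebra $R$ with a Cox ring
  structure on $\overline R=R\otimes_k\kb$ such that
  $\sigma\overline R_m=\overline R_{\sigma m}$ and $\divi(\sigma s)=\sigma\divi s$
  for all $\sigma\in\g$. A \emph{Cox sheaf of $X$} is a quasicoherent
  $\OO_X$-algebra $\cR$ with a Cox sheaf structure on its pullback $\overline\cR$
  to $\Xb$ such that $\sigma\overline\cR_m=\overline\cR_{\sigma m}$. Morphisms are
  algebra homomorphisms that become morphisms in the sense of
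  Definition~\ref{def:cox} over $\kb$. \emph{Divisorial extensions of $X$} are
  divisorial extensions of $\Xb$ in the category of $\g$-modules.
\end{defin}

\begin{prop}\label{prop:obstruction}
  A divisorial extension of $X$ of type $\lambda$ exists if and only if
  $\lambda^*e(X)=0$. In this case, $\Ext^1_\g(M,A)$ acts simply transitively on the
  isomorphism classes, and the automorphism groups are $\Hom_\g(M,A)$.
\end{prop}

\begin{proof}
  The module $M_\lambda=\{(m,D):[D]=\lambda(m)\}$ is an extension of $M$ by the
  module $K^\times/A$ of principal divisors. A divisorial extension is an extension
  of $M$ by $K^\times$ together with an identification of its pushout along
  $K^\times\to K^\times/A$ with $M_\lambda$. In the exact sequence
  \[
    \Ext^1_\g(M,K^\times)\to\Ext^1_\g(M,K^\times/A)\to\Ext^2_\g(M,A),
  \]
  the class of $M_\lambda$ maps to $\pm\lambda^*e(X)$. This proves the first claim.

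  If $E$ is a divisorial extension and $F$ is an extension of $M$ by $A$, then the
  quotient of $E\times_MF$ by the antidiagonal copy of $A$ is a divisorial
  extension, with $\divi$ taken from the first factor. If $E'$ is another
  divisorial extension, then $E'\times_{M_\lambda}E$ modulo the diagonal copy of
  $K^\times$ is an extension of $M$ by $A$. These operations are mutually inverse.
  Finally, the automorphisms of $E$ are the maps $s\mapsto h(\deg s)s$ with
  $h\in\Hom_\g(M,A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
  By Galois descent, Cox rings and Cox sheaves of $X$ are equivalent to those of
  $\Xb$ with a continuous semilinear $\g$-action that is compatible with degrees and
  divisors. The constructions in Propositions~\ref{prop:sheaves} and
  \ref{prop:rings} carry such actions to continuous actions on divisorial
  extensions, and conversely. Here $[\sigma s:\sigma t]=\sigma[s:t]$, because
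  $\sigma\phi\sigma^{-1}$ is admissible when $\phi$ is. A Cox ring vanishes in
  degrees outside $M_\eff$, so Cox rings of type $\lambda$ and of type
  $\lambda_\eff$ are the same. This proves (B), and
  Proposition~\ref{prop:obstruction} gives (C).

  Torsors under $\widehat M$ are affine over $X$. An action of $\widehat M$ on
  $\Spec_X\cR$ over $X$ is the same as an $M$-grading of $\overline\cR$ with
  $\sigma\overline\cR_m=\overline\cR_{\sigma m}$. By \cite[Exp.~VIII,
  Proposition~4.1]{SGA3} and fpqc descent, the action defines a torsor if and only
  if $\overline\cR_0=\OO_{\Xb}$, all $\overline\cR_m$ are invertible, and all
  products are isomorphisms. With the sign convention of \cite{DP}, its type is
  $m\mapsto[\overline\cR_m]$. This proves (A).
\end{proof}

We turn to existence. The next construction treats the three sufficient conditions
of \cite{DP} at once.

\begin{construction}\label{con:split}
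  Let $r\colon K_S^\times\to A$ be an equivariant retraction. For a principal
  divisor $D=\divi f$ in $\CaDiv_S$, the function $\chi(D)=f/r(f)$ depends only on
  $D$, and $\chi$ is an equivariant homomorphism. Hence
  \[
    E=(K^\times\times\CaDiv_S)/\{(\chi(D)^{-1},D):D\in\CaDiv_S\text{ principal}\},
  \]
  with $\divi(f,D)=\divi f+D$, is a divisorial extension of type
  $\Pic_S\hookrightarrow\Pic(\Xb)$. If $\lambda(M)\subseteq\Pic_S$, then
  $E\times_{\Pic_S}M$ is one of type $\lambda$.
\end{construction}

For the converses, we call an effective Cartier divisor on $\Xb$ \emph{prime} if
it is an integral scheme. We use two standard facts.
\begin{enumerate}[label=(D\arabic*)]
\item A rational function that is regular at all points of depth at most one is
  regular. Hence a Cartier divisor that is trivial at these points is zero.
\item If a point of depth one of $\Xb$ lies on a prime Cartier divisor $D$, then
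  it is the generic point of $D$, and its local ring is a discrete valuation ring.
\end{enumerate}
Both follow because, for a nonzero element $b$ of a noetherian domain $B$, the
associated primes of $B/bB$ are the primes of depth one that contain $b$. In
particular, distinct prime Cartier divisors are linearly independent.

\begin{lemma}\label{lem:retraction}
  Let $E$ be a divisorial extension of $X$ of injective type $\lambda$. Let $\cD$ be
  a $\g$-stable set of prime Cartier divisors with classes in $\lambda(M)$, such
  that $H^1(\g_D,A)=0$ for the stabilizer $\g_D$ of each $D\in\cD$. Then the
  inclusion of $A$ in $\{f\in K^\times:\divi f\in\bigoplus_{D\in\cD}\ZZ D\}$ has an
  equivariant retraction.
\end{lemma}

\begin{proof}
  Since $\lambda$ is injective, the kernel of $\divi\colon E\to\CaDiv(\Xb)$ is $A$.
  For $D\in\cD$, the set of $s\in E$ with $\divi s=D$ is therefore a principal
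  homogeneous space under $A$ with a continuous action of $\g_D$. It has a fixed
  point by assumption. Choosing one for each orbit in $\cD$, we obtain elements
  $s_D$ with $\divi s_D=D$ and $\sigma s_D=s_{\sigma D}$. For $\divi f=\sum n_DD$,
  put $r(f)=f\prod s_D^{-n_D}\in A$.
\end{proof}

\begin{lemma}\label{lem:bertini}
  Let $X$ be quasi-projective of dimension at least $2$, with an ample Cartier
  divisor $H$. Let $\h\subseteq\g$ be an open subgroup, and let $c\in\Pic(\Xb)$. For
  all large $n$, the class $c+n[H]$ contains a prime Cartier divisor whose
  stabilizer lies in $\h$.
\end{lemma}

\begin{proof}
  We first find a smooth point $x\in X(\kb)$ with stabilizer in $\h$. Choose an
  \'etale $k$-morphism from a dense open subset of $X$ to affine space. Infinitely
  many $a\in\kb$ satisfy $k(a)\supseteq\kb^{\h}$, so the image contains a point all
  of whose coordinates have this property. Let $x$ be a preimage.

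  For large $n$, the class $c+n[H]$ is a sum of two very ample classes. Let $W_1$
  and $W_2$ be finite-dimensional spaces of sections of these that define
  immersions, and let $W_1'\subseteq W_1$ consist of the sections vanishing at $x$.
  The span $W$ of $W_1'W_2$ has base locus $\{x\}$ and defines an immersion of
  $\Xb\smallsetminus\{x\}$. Over an infinite field, a general hyperplane section of
  a geometrically integral subvariety of dimension at least $2$ of projective space
  is geometrically integral \cite[Th\'eor\`eme~6.3]{Jou}. So the divisor $D$ of a
  general element of $W$ is integral away from $x$. As $\Xb$ has depth at least $2$
  at $x$, this point is not an associated point of $D$, and $D$ is prime. A general
  $D$ also contains no conjugate of $x$ other than $x$. Its stabilizer then fixes
  $x$.
\end{proof}

\begin{prop}\label{prop:necessary}
  Let $X$ be normal or quasi-projective, of dimension at least $2$. If $X$ has a
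  divisorial extension $E$ of type $M\hookrightarrow\Pic(\Xb)$, then there is a
  splitting set $S$ with $M\subseteq\Pic_S$. If $M$ is finitely generated, $S$ can
  be chosen open.
\end{prop}

\begin{proof}
  There is a quasi-projective open subset $X_0\subseteq X$ that contains all points
  of depth at most one. Indeed, if $X$ is normal, the morphism provided by Chow's
  lemma is an isomorphism over an open subset containing all points of codimension
  one. Depth is unchanged by passing to $\kb$. So, by (D1), we have
  $\kb[X_0]^\times=A$, and restriction to $\Xb_0$ is injective on Cartier divisors
  and on their classes.

  Let $H$ be an ample Cartier divisor on $X_0$. If a positive multiple of $[H]$ lies
  in $M$, replace $H$ by this multiple and put $E'=E$. Otherwise, put
  $E'=E\times\ZZ$, with $\divi(s,n)=\divi s+nH$. In both cases, $E'$ is a divisorial
  extension of $X_0$ of the injective type $M+\ZZ[H]\hookrightarrow\Pic(\Xb_0)$.

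  The group $A/\kb^\times$ is free of finite rank, since it embeds into the group of
  boundary divisors of a normal projective compactification of a smooth affine open
  subset of $\Xb$. Let $\h\subseteq\g$ be an open subgroup that acts trivially on
  it. For every open subgroup $\h'\subseteq\h$, we have $H^1(\h',A/\kb^\times)=0$,
  and hence $H^1(\h',A)=0$ by Hilbert's Theorem~90.

  For each $m$ in a generating set of $M$, Lemma~\ref{lem:bertini} gives an integer
  $n$ and prime Cartier divisors $D_m^+$ and $D_m^-$ on $\Xb_0$ of classes $m+n[H]$
  and $n[H]$, with stabilizers in $\h$. Let $\cD$ be the set of all their
  conjugates. The complement in $\Xb$ of the closures of the members of $\cD$ is
  $\g$-stable, so it equals $\Sbar$ for a subset $S\subseteq X$. This subset is open
  if the generating set is finite.

  The divisor $D_m^+-D_m^-$ has class $m$, so it extends to a Cartier divisor on
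  $\Xb$ of class $m$. By (D1), the extension is trivial outside the closure of
  $D_m^+\cup D_m^-$. Hence $M\subseteq\Pic_S$. If $f\in K_S^\times$, then the Cartier
  divisor $\divi f-\sum_{D\in\cD}\ord_D(f)D$ on $\Xb_0$ is trivial at all points of
  depth one by (D2), so it is zero. Now Lemma~\ref{lem:retraction}, applied to $X_0$
  and $E'$, shows that $S$ is a splitting set.
\end{proof}

A point of a normal variety is a \emph{non-Cartier center} if it is a generic point
of the locus where some Weil divisor fails to be Cartier. A geometrically normal
variety has only finitely many non-Cartier centers; see \cite[Theorem~137]{Kol},
which is based on \cite{BGS}.

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
  Parts (A) and (B) follow from Construction~\ref{con:split} and
  Proposition~\ref{prop:necessary}, by the equivalences above.

  For (C), let $\Sigma$ be the image of the set of nonfactorial points of $\Xb$ if
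  this set is finite, and the image of the set of non-Cartier centers of $\Xb$
  otherwise. Let $S\supseteq\Sigma$. In both cases, $\Xb$ is normal at all points
  outside $\Sbar$, and every prime Weil divisor disjoint from $\Sbar$ is a prime
  Cartier divisor. Let $\cD$ be the set of these divisors. For $F\in\CaDiv_S$, each
  point of depth one in the support of $F$ is normal, so it has codimension one and
  its closure belongs to $\cD$. By (D1), it follows that
  $\CaDiv_S=\bigoplus_{D\in\cD}\ZZ D$. If a Cox sheaf of type
  $\Pic_S\hookrightarrow\Pic(\Xb)$ exists, then $S$ is a splitting set by
  Lemma~\ref{lem:retraction} and Hilbert's Theorem~90. The converse is (A). In the
  last statement of (C), the set $\Sigma$ lies in an affine open subset, so
  $\Pic_\Sigma=\Pic(\Xb)$.
\end{proof}

The following examples show that the hypotheses are needed. We use two
observations. First, if a Cox sheaf $\cR$ of injective type exists, then every
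invariant class $m\in M$ comes from $\Pic(X)$, because $\overline\cR_m$ descends.
Second, let $k=\RR$, $\g=\{1,\sigma\}$ and $A=\CC^\times$. If some $u\in K_S^\times$
has norm $u\cdot\sigma u=-1$, then $S$ is not a splitting set, as a retraction
would send $u$ to a complex number of norm $-1$.

\begin{example}\label{ex:conic}
  Let $Q$ be the real conic $x^2+y^2+z^2=0$. It has a Cox sheaf of type
  $\Pic(Q)\hookrightarrow\Pic(Q_\CC)$. If $\Pic_S\neq0$, then $\Sbar$ omits a closed
  point, so $\Pic_S=\Pic(Q_\CC)$. As $\OO(1)$ does not descend to $Q$, such an $S$
  is not a splitting set. So Theorem~\ref{thm:existence}(B) fails for curves.

  Let $X=Q\times\PP^1$, and send the basis of $M=\ZZ[\g]$ to two conjugate fibers of
  $\Xb\to Q_\CC$. This makes $K^\times\times M$ a divisorial extension. The image of
  its type contains an invariant class that does not descend, so it lies in
  $\Pic_S$ for no splitting set $S$. So (B) fails for noninjective types.

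  The projective cone over $Q$ is normal and has a rational point, hence a universal
  torsor. Its elementary obstruction is nonzero, since $(x+iy)/z$ has norm $-1$. So
  $\Sigma$ cannot always be taken empty in (C).
\end{example}

In the next two examples, we pinch a proper variety $V$ along a closed subscheme $C$
by a finite faithfully flat morphism $C\to C'$. The result $X=V\amalg_CC'$ is a proper
variety, and $V\to X$ is finite and birational. Functions and line bundles on $X$ are
obtained by gluing functions and line bundles on $V$ and $C'$ along $C$; see
\cite[\S2, \S5]{Fer}. The pushout exists as a scheme when $V$ is projective, and also
when $C$ is a closed point.

\begin{example}\label{ex:surface}
  There is a projective real surface $X$ with $\Pic(X)=\Pic(\Xb)\cong\ZZ^2$, and
  hence with a universal torsor, that has no finite splitting set.

  Let $C$ be the real curve with $C(\CC)=\CC/(\ZZ+i\ZZ)$ and
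  $\sigma z=\overline z+1/2$. A divisor class on $C_\CC$ is determined by its degree
  and its sum. Let $L_1,L_2,L_3$ be the classes of degree $2$ with sums $i/2$, $0$
  and $(1+i)/2$. All three are invariant. The sums of the divisors $[z]+[\sigma z]$
  form the subgroup $\RR/\ZZ$, so only $L_2$ contains a real effective divisor. We
  obtain double covers $p_1,p_3\colon C\to Q$ and $p_2\colon C\to\PP^1$. Since
  $L_1\ne L_2$, the map $(p_1,p_2)\colon C\to V=Q\times\PP^1$ is birational onto a
  curve of bidegree $(2,2)$. This curve has arithmetic genus one, so the map is a
  closed immersion. Let $X=V\amalg_CQ$ be the pinching by $p_3$.

  A class in $\Pic(\Xb)$ is a pair of classes $\OO(a,b)$ on $V_\CC$ and $\OO(n)$ on
  $Q_\CC$ with $aL_1+bL_2=nL_3$. This equation holds exactly when $n=a+b$ and $a,b$
  are even. Both line bundles then descend to $\RR$, and so does an isomorphism
  between their pullbacks to $C$, as $\Pic(C)\to\Pic(C_\CC)$ is injective. Thus
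  $\Pic(X)=\Pic(\Xb)\cong\ZZ^2$. The class with $a=b=2$ is ample, since its pullback
  to $V$ is.

  Let $S\subseteq X$ be finite. We construct an element of norm $-1$ in $K_S^\times$.
  We may assume that $S$ consists of closed points and meets $Q$. The semilocal ring
  of $X$ at $S$ is a fiber product $B_V\times_{B_C}B_Q$ of semilocal rings of $V$,
  $C$ and $Q$, and $B_V\to B_C$ is surjective. After an orthogonal change of
  coordinates, $(x+iy)/z$ is a unit at any given finite subset of $Q$. So there are
  units $u_Q$ of $B_Q\otimes\CC$ and $u_V$ of $B_V\otimes\CC$ of norm $-1$. By
  Hilbert's Theorem~90 for semilocal rings, $u_Q/u_V=w/\sigma w$ for a unit $w$ of
  $B_C\otimes\CC$. Units lift along surjections of semilocal rings, so we may lift
  $w$ to a unit of $B_V\otimes\CC$. Then $u_Vw/\sigma w$ and $u_Q$ glue to the
  required element.
\end{example}

\begin{example}\label{ex:hironaka}
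  Theorem~\ref{thm:existence}(B) fails for the identity type on a proper
  $\QQ$-variety that is neither normal nor projective.

  Hironaka's construction \cite[Appendix~B, Example~3.4.1]{Har}, carried out over
  $\QQ$, gives a smooth proper threefold $W$ with disjoint curves
  $\Gamma_2,\Gamma_3\cong\PP^1$ whose sum is numerically trivial. For
  $\ell\in\{2,3\}$, choose $w_\ell\in\Gamma_\ell(\QQ)$. A prime divisor of
  $\overline W$ that avoids $w_2$ and $w_3$ has nonnegative degree on both curves,
  hence degree zero. Some component of the complement of an affine neighborhood of
  $w_2$ has positive degree on $\Gamma_2$. So not every class on $\overline W$ is
  represented by a divisor that avoids $w_2$ and $w_3$.

  Let $P_\ell$ be a nontrivial Severi--Brauer variety with a closed point $v_\ell$ of
  degree $\ell$. Put $V=P_2\times P_3\times W$, and consider its closed points
  $y_\ell=v_2\times v_3\times w_\ell$. Let $X_\ell$ be obtained from $V$ by pinching
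  along $y_\ell\to v_\ell$, and let $X$ be obtained by both pinchings. Then $X$ has
  closed points $x_2,x_3$ of degrees $2$ and $3$. By restriction and corestriction,
  $e(X)$ is killed by $2$ and by $3$, so $X$ has a universal torsor.

  Suppose that $S$ is a splitting set with $\Pic_S=\Pic(\Xb)$. The pullbacks from
  $\Pic(\Xb)$ to $\Pic(\Xb_\ell)$ and to $\Pic(\overline V)$ are surjective.
  Restricting to a copy of $\overline W$ over a geometric point of $v_2\times v_3$,
  we see that $S$ cannot contain both $x_2$ and $x_3$. So, for some $\ell$, the
  morphism $X_\ell\to X$ is an isomorphism near $S$. Then $S$ is a splitting set of
  $X_\ell$ with $\Pic_S=\Pic(\Xb_\ell)$, and $X_\ell$ has a universal torsor. But
  $V\to P_\ell$ factors through $X_\ell$. The pullback of $\OO(1)$ is an invariant
  class on $\Xb_\ell$ whose obstruction to descent is the nonzero Brauer class of
  $P_\ell$. This is a contradiction.
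\end{example}

\section{Finitely generated types}\label{sec:fg}

In this section, we prove Theorem~\ref{thm:fg}. The field $k$ is obtained by iterated
generic splitting, a method familiar from Merkurjev's work on the $u$-invariant
\cite{Mer}. We split only those torsors under tori that become trivial over one fixed
finite extension. This bounds the order of the Brauer classes that are lost on the way.

\begin{construction}\label{con:field}
  Let $L/k_0$ be a Galois extension of finite degree $d$. For a regular extension $F$
  of $k_0$, we write $FL$ for the field $F\otimes_{k_0}L$. Given $k_i$, consider the
  $k_i$-varieties that are torsors under tori and have a $k_iL$-point, and let $(Y_a)$
  be representatives of their isomorphism classes. Let $k_{i+1}$ be the direct limit
  of the function fields of the finite products of distinct $Y_a$. Put
  $k=\bigcup_ik_i$. This is a regular extension of $k_0$, and it is countable if $k_0$
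  is.
\end{construction}

\begin{lemma}\label{lem:field}
  The fields of Construction~\ref{con:field} have the following properties.
  \begin{enumerate}[label=(\arabic*)]
  \item A torsor under a $k$-torus that has a $kL$-point has a $k$-point.
  \item For an abelian variety $J$ over $k_0$, the map $H^1(k_0,J)\to H^1(k_i,J)$ is
    injective for all $i$.
  \item For all $i\ge0$ and $g\ge1$, there is a purely transcendental extension
    $F=k_i(t_1,\dots,t_g)$ inside $k$ such that $k/F$ is regular and, for every finite
    separable extension $F'/F$, the kernel of $\Br(F')\to\Br(F'\otimes_Fk)$ is killed
    by $d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) The torsor is defined over some $k_i$ and has a $k_iL$-point for large $i$. It
  then has a $k_{i+1}$-point.

  (2) Products of the $Y_a$ are geometrically rational, so every rational map from such
  a product to a torsor under $J$ is constant. A torsor with a $k_{i+1}$-point
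  therefore has a $k_i$-point.

  (3) Call an extension $F_2/F_1$ of regular extensions of $k_0$ \emph{good} if it is
  regular and $\Br(F'')\to\Br(F''\otimes_{F_1}F_2)$ is injective for all finite
  extensions $F''/F_1L$. Good extensions are stable under composition and filtered
  unions. If $Y$ is a smooth $F_1$-variety with an $F_1L$-point, then $F_1(Y)/F_1$ is
  good. Indeed, the point gives a retraction of $\Br(F'')\to\Br(Y_{F''})$, and the
  Brauer group of a smooth variety injects into that of its function field.

  Let $F\subseteq k_{i+1}$ be the function field of the representative of
  $\mathbb G_m^g$. Then $k_{i+1}$ is a filtered union of function fields over $F$ of
  products of the other $Y_a$. So $k_{i+1}/F$ is good, as are all $k_{j+1}/k_j$, and
  hence $k/F$ is good. A class in the kernel in (3) thus vanishes in a compositum of
  $F'$ and $FL$. The degree of this compositum over $F'$ divides $d$.
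\end{proof}

Let $Z$ be a torsor under an abelian variety $J$ over a field $F_0$. The identity
component $\Pic^0_Z$ of its Picard scheme is the dual abelian variety $J^\vee$. For
every field extension $F'/F_0$, there is an exact sequence
\begin{equation}\label{eq:br}
  \Pic(Z_{F'})\to\Pic_Z(F')\xrightarrow{\ \partial\ }\Br(F'),
\end{equation}
which is functorial in $F'$.

\begin{prop}\label{prop:cover}
  Let $P$ be a torsor under an abelian variety $J$ over a field $k$, and let $N\ge1$ be
  invertible in $k$. If $P$ has a Cox sheaf $\cR$ of identity type, then there is a
  torsor $Z$ under $J$ with $N[Z]=[P]$ such that $\partial$ vanishes on $\Pic^0_Z(k')$
  for every finite separable extension $k'/k$.
\end{prop}

\begin{proof}
  Let $T$ be the $N$-torsion subgroup of $\Pic^0(\overline P)$. The algebra
  $\mathcal T=\bigoplus_{m\in T}\overline\cR_m$ descends to $P$. Let $\pi\colon Z\to P$
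  be its relative spectrum.

  Identify $\overline P$ with $\overline J$. The eigensheaves of $[N]_*\OO_{\overline J}$
  are the line bundles in $T$, each occurring once \cite[\S15]{Mum}. So
  $[N]_*\OO_{\overline J}$ is a Cox sheaf of the same type as $\mathcal T$. Since
  $\kb^\times$ is $N$-divisible, we have $\Ext^1_\ZZ(T,\kb^\times)=0$, and the two are
  isomorphic by Theorem~\ref{thm:classification}(C) over $\kb$. Thus $\pi$ is
  geometrically multiplication by $N$. It follows that $Z$ is a torsor under its Albanese
  variety $J'$, and that $\pi$ is equivariant for an isogeny $J'\to J$ with kernel
  $J'[N]$. This isogeny is multiplication by $N$ followed by an isomorphism
  $J'\cong J$. By means of the latter, $Z$ is a torsor under $J$ with $N[Z]=[P]$.

  The map $\pi^*\colon\Pic^0(\overline P)\to\Pic^0(\overline Z)$ is multiplication by $N$
  on $J^\vee(\kb)$, so it is surjective with kernel $T$. For $b\in\Pic^0_Z(k')$, consider
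  the $\mathcal T$-module
  \[
    \bigoplus_{m\in\Pic^0(\overline P),\ \pi^*m=b}\overline\cR_m.
  \]
  It is isomorphic to $\overline\cR_m\otimes\mathcal T$ for any one of these $m$, so it
  defines a line bundle of class $b$ on $\overline Z$. It is stable under
  $\Gal(\kb/k')$, so this line bundle descends to $Z_{k'}$.
\end{proof}

The antisymmetrization in the next proof is the one which shows that the torsor attached
to a polarization has order at most two; compare \cite[\S4]{PS}.

\begin{lemma}\label{lem:poincare}
  Let $Z$ be a torsor under an abelian variety $J$ over a field $F_0$. Let
  $F'=F_0(J^\vee)$, and let $b\in\Pic^0_Z(F')$ be the generic point of $J^\vee$. If
  $d\,\partial(b)=0$, then $2d[Z]=0$ in $H^1(F_0,J)$.
\end{lemma}

\begin{proof}
  By \eqref{eq:br}, $db$ is the class of a line bundle on $Z_{F'}$. Extend it to a line
  bundle $\cL$ on the smooth variety $Z\times J^\vee$. The morphism $J^\vee\to\Pic_Z$
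  defined by $\cL$ agrees with multiplication by $d$ at the generic point, hence
  everywhere. Over a separable closure, identify $Z$ with $J$, and let $\mathcal P$ be
  the Poincar\'e bundle. Then $\cL\cong\mathcal P^{d}\otimes\mathrm{pr}_2^*\cN$ for a line
  bundle $\cN$ on $J^\vee$. So the line bundle
  $\cL'=\cL\otimes(\mathrm{id}\times[-1])^*\cL^{-1}$, which is defined over $F_0$, is
  geometrically isomorphic to
  \[
    \mathcal P^{2d}\otimes\mathrm{pr}_2^*(\cN\otimes[-1]^*\cN^{-1}).
  \]
  Here $\cN\otimes[-1]^*\cN^{-1}$ is algebraically trivial. Hence $\cL'$ defines an
  $F_0$-morphism $f\colon Z\to\Pic^0_{J^\vee}=J$ with $f(z+x)=f(z)+2dx$ for $x\in J$. Such
  a morphism trivializes the pushforward of $Z$ under multiplication by $2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
  Choose a finite Galois extension $L/k_0$ with $X(L)\ne\emptyset$, and let $d$, $k_i$ and
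  $k$ be as in Construction~\ref{con:field}.

  (A) Let $U\subseteq X_k$ be a dense open subset. The retractions of
  $\kb^\times\subseteq\kb[U]^\times$ are the $\kb$-points of a torsor $Y$ under the
  $k$-torus with character group $\kb[U]^\times/\kb^\times$, and the equivariant ones are
  its $k$-points; see \cite[Lemma~2.4.4]{Sko}. Since $X_{kL}$ is smooth and has a rational
  point, its elementary obstruction vanishes, by Theorem~\ref{thm:existence}(A) and (C).
  So $Y(kL)\neq\emptyset$, and $Y(k)\ne\emptyset$ by Lemma~\ref{lem:field}(1). Thus $U$ is
  a splitting set. The image of a finitely generated type lies in $\Pic_U$ for some $U$,
  so Theorem~\ref{thm:existence}(A) applies.

  (B) Suppose that the elementary obstruction of $X_k$ vanishes. Let $\xi\in P_k$ be the
  image of the generic point of $X_k$. Composing the retraction with the pullback of
  functions shows that $\{\xi\}$ is a splitting set of $P_k$. So $P_k$ has a Cox sheaf of
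  identity type.

  Let $\ell$ be a prime as in the theorem, and let $N$ be the largest power of $\ell$ that
  divides $2d$. Take $Z$ as in Proposition~\ref{prop:cover}. For large $i$, it is the base
  change of a torsor $Z_i$ under $J$ over $k_i$ with $N[Z_i]=[P]$ in $H^1(k_i,J)$. For this
  $i$ and for $g=\dim J$, choose $F$ as in Lemma~\ref{lem:field}(3). A separating
  transcendence basis makes $F'=k_i(J^\vee)$ a finite separable extension of $F$. Then
  $k'=F'\otimes_Fk$ is a finite separable field extension of $k$.

  Let $b\in\Pic^0_{Z_i}(F')$ be the generic point. By the choice of $Z$, the class
  $\partial(b)\in\Br(F')$ vanishes in $\Br(k')$. Hence $d\,\partial(b)=0$, and
  Lemma~\ref{lem:poincare} gives $2d[Z_i]=0$. Thus $(2d/N)[P]=0$ in $H^1(k_i,J)$, and by
  Lemma~\ref{lem:field}(2) also in $H^1(k_0,J)$. This is impossible, since $\ell$ divides
  the order of $[P]$ but not $2d/N$.

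  So the elementary obstruction of $X_k$ is nonzero. By Theorem~\ref{thm:existence}(C),
  there is no universal torsor. As $X$ is projective, its geometric Picard group is
  generated by effective classes, so there is no Cox ring of identity type either, by
  Theorem~\ref{thm:classification}(B).
\end{proof}

\begin{example}
  The theorem applies with $X=P$ to the curve of genus one $y^2=-x^4-1$ over $\QQ$, with
  $L=\QQ(\sqrt{-1})$. Over $\mathbb F_p(t)$, it applies to $y^2=tx^4+t^3$ for $p\ne2$ and to
  $x^3+ty^3+t^2z^3=0$ for $p\neq3$. The smooth projective models of these curves have no
  point over $\RR$ and $\mathbb F_p(\!(t)\!)$, respectively, and their classes have orders
  $2$, $2$ and $3$.
\end{example}

\section{Abelian birational sections}\label{sec:sections}

We combine an extension introduced in \cite[\S2]{EW} with the semisimplicity of rational
Galois modules.

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
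  The vanishing of the elementary obstruction implies the existence of an abelian
  birational section by \cite[Corollary~3.8]{EW}, applied to the smooth locus of $X$.

  Conversely, let a section be given. Put $B=K^\times/\kb^\times$. Let $G$ be the group of
  elements of the perfect closure of $K^\ab$ that have a positive power in $K^\times$. The
  section makes $G$ a discrete $\g$-module that contains $K^\times$ with its usual action.
  As $\kb$ is algebraically closed, Kummer theory gives an exact sequence of $\g$-modules
  \[
    1\to\kb^\times\to G\xrightarrow{\ q\ }B\otimes\QQ\to0,
  \]
  where $q(f)=f^n\otimes\frac1n$ whenever $f^n\in K^\times$.

  Choose a normal projective model of $k(X)$, and let $\Lambda$ be its group of Weil
  divisors over $\kb$. The map $\divi$ embeds $B$ into $\Lambda$. The $\QQ[\g]$-module
  $\Lambda\otimes\QQ$ is a sum of finite-dimensional representations of finite groups, so it
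  is semisimple. Hence there is an equivariant retraction
  $\rho\colon\Lambda\otimes\QQ\to B\otimes\QQ$. For a prime divisor $D$, the fiber
  $q^{-1}(\rho(D))$ contains a point fixed by the stabilizer of $D$, by Hilbert's
  Theorem~90. Choosing one for each orbit, we obtain an equivariant homomorphism
  $\psi\colon\Lambda\to G$ with $q\psi=\rho|_\Lambda$. For $f\in K^\times$, we have
  $q(\psi(\divi f))=q(f)$. So $f\mapsto f/\psi(\divi f)$ is an equivariant retraction
  $K^\times\to\kb^\times$.

  The second statement follows from Theorem~\ref{thm:existence}(C).
\end{proof}

\end{document}
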